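\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Hirzebruch genera and actions of finite $p$-groups]
{Calculation of Hirzebruch genera for manifolds acted on by a finite
$p$-group via the fixed point data}
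\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a fixed point formula for genera of a stably complex manifold with an
action of any finite $p$-group, with no restriction on the fixed point set, and
show that it covers every genus for which a formula valid for all $p$-groups
can exist. In particular, we find all cobordism classes that admit a
fixed-point-free action of a $p$-group. For each finite group we list the genera
with values in an integral domain that are determined by the fixed point data.
We also answer a question of Haution on Chern numbers and fixed points.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the calculation of Hirzebruch genera of a stably
complex manifold from the fixed point data of an action of a finite group~$G$.
The emphasis is on non-abelian groups, and on finding the exact extent to which
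such a calculation is possible.

For $G=\Z/p$, Buchstaber and Novikov~\cite{BN} expressed the cobordism class
modulo~$p$ through the weights of the fixed points. Panov~\cite{Pa} obtained
trace formulae for genera that are indices of elliptic complexes, assuming that
the fixed submanifolds have trivial normal bundles. He showed that the two kinds
of formulae differ by a combination of the Conner--Floyd equations
(\cite[Theorems 5.1, 7.1, 9.1]{Pa}). For a general~$G$, the fixed point data
determine a genus exactly when it vanishes on the ideal $J(G)$ of cobordism
classes of $G$-manifolds without fixed points. This ideal was computed for
abelian $p$-groups by tom Dieck~\cite{tD2}, and its algebraic counterpart by
Haution~\cite{H2}.

The results known to us for non-abelian $p$-groups concern low dimensions.
Haution~\cite{H1} proved that a $p$-group has a fixed point on a smooth
projective variety of dimension less than~$p$ having a Chern number prime
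to~$p$. For odd~$p$, Gettig~\cite{Ge} extended this to stably complex manifolds,
and described their classes modulo~$p$ in real dimensions at most $2(p-1)$.
Let $d(G)$ be the least degree of a non-linear irreducible character of~$G$.
Using essential dimension, Haution~\cite{H3} replaced the bound~$p$ by $d(G)$
for varieties, and asked whether the same is true for almost complex manifolds.

Here we obtain a formula for every finite $p$-group, in every dimension and for
every fixed point set (Theorem~\ref{t:main}). It calculates a certain universal
genus~$\varphi_d$, where $d=d(G)$. In particular, it gives the residues
modulo~$p$ of those Chern numbers of $M^{2n}$ which contain a factor $c_j$ with
$j>n-d+d/p$, and of all Chern numbers when $n<d$. The last case answers
Haution's question in the affirmative. For the $\chi_y$-genus we get
\[
\chi_y(M)\equiv\chi_y\bigl(M^{[G,G]}\bigr)\mod \bigl(p,(1+y)^{p-1}\bigr).
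\]
The proof uses the index theorem. As in~\cite{Ge}, the starting point is that a
representation on which a central commutator acts by a non-trivial scalar has
dimension divisible by~$p$. We apply this observation to all twists of the
normal bundle at once (see~\S\,4).

We then show that the formula cannot be improved as a statement about all
$p$-groups. If $G$ has an irreducible representation of degree~$p$, then $J(G)$
is precisely the kernel of~$\varphi_p$ (Theorem~\ref{t:exact}). Thus \emph{a
class of dimension $2n$ contains a manifold with a fixed-point-free action of
some finite $p$-group if and only if all its Chern numbers having a factor $c_j$
with $j>n-p+1$ are divisible by~$p$}. The necessary actions are constructed
in~\S\,6.

The last section treats an arbitrary finite group and genera with values in an
integral domain. For a non-abelian $p$-group, the Euler number modulo~$p$ turns
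out to be, up to normalization, the only such genus determined by the fixed
point data (Theorem~\ref{t:domain}). So the formulae of~\cite{Pa} for the Todd
genus modulo~$p$, for example, have no non-abelian analogue. One question is
left open: when $G$ is non-abelian and $d(G)>p$, we find the radical of $J(G)$
and an upper bound for $J(G)$, but not the ideal itself.

\section{Necessary information about genera and unitary actions}

A \emph{unitary $G$-manifold} is a smooth $G$-manifold $M$ with an invariant
complex structure on $TM\oplus\R^l$, the action on $\R^l$ being trivial. The
fixed point set $M^H$ of any subgroup is then unitary and has a complex normal
bundle. Manifolds are closed unless otherwise stated. Ranks and codimensions are
complex. A \emph{genus} is a homomorphism from the complex cobordism ring
$\Omega=\Omega_U$ to a commutative ring. We write $\mu_m\subset S^1$ for the
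group of $m$th roots of unity. We use the following facts.

\smallskip\noindent
1. The formal group law $F(u,v)$ of geometric cobordisms is universal
(see~\cite{Q,BN}). We denote its power system by $[u]_k$. Its invariant
differential is
\[
\omega=\frac{du}{F_v(u,0)}=\sum_{i\ge0}[\CP^i]\,u^i\,du .
\]
A series $Q(x)=1+\cdots$ over any ring defines the genus
$M\mapsto(\prod Q(x_i))[M]$, where $x_i$ are the Chern roots of~$M$. This is the
unique genus with formal group law $f(f^{-1}(u)+f^{-1}(v))$, where
$f(x)=x/Q(x)$.

\smallskip\noindent
2. We have $U^*(BS^1)=\Omega[[u]]$ and $U^*(B\mu_m)=\Omega[[u]]/([u]_m)$. The
Borel construction assigns to a unitary $\mu_m$-manifold $Y$ a class
$\Phi(Y)\in U^*(B\mu_m)$. Suppose that the action is free outside the fixed
point set. Then, after inverting~$u$, the class $\Phi(Y)$ is the sum of the
\emph{local contributions} of the fixed components. The local contribution of
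$X$ is the Gysin image, under $X\to\mathrm{pt}$, of the inverse of the
equivariant Euler class of its normal bundle (see~\cite{tD1,Q}).

\smallskip\noindent
3. The odd-dimensional bordism groups of free unitary $\mu_m$-manifolds are
generated over $\Omega$ by the spheres $S^{2j-1}\subset\C^j$ with the standard
action (see~\cite{CF}).

\smallskip\noindent
4. Every unitary $S^1$-manifold of odd dimension is the boundary of a compact
unitary $S^1$-manifold (see~\cite[\S\,5]{Co}).

\smallskip\noindent
5. Let $G$ be an abelian $p$-group with $r\ge1$ cyclic factors. The classes of
unitary $G$-manifolds without fixed points form the ideal
$(p,v_1,\dots,v_{r-1})$, where $v_i$ is the coefficient of $u^{p^i}$ in $[u]_p$
(see~\cite{tD2}). This is needed only for the abelian case of
Theorem~\ref{t:domain}.

\section{The problem of calculating a genus from the fixed point data}

Let $G$ be a finite group. The \emph{fixed point data} of a unitary $G$-manifold
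$M$ consist of the unitary manifold $M^G$ and its normal $G$-bundle. Let
$J(G)\subset\Omega$ be the ideal of classes of unitary $G$-manifolds with
$M^G=\varnothing$.

\begin{lemma}\label{l:J}
The values of a genus $\varphi$ on unitary $G$-manifolds depend only on the
fixed point data if and only if $\varphi(J(G))=0$.
\end{lemma}

\begin{proof}
Necessity follows by comparison with the empty manifold. Conversely, let $M$ and
$M'$ have isomorphic fixed point data. Remove tubular neighbourhoods of the
fixed point sets from $M$ and $-M'$, and glue the boundaries. The result has no
fixed points and represents $[M]-[M']$.
\end{proof}

We now introduce the genera to be calculated. Fix a prime $p$, and consider over
$\Lambda=\Fp[a,r_1,r_2,\dots]$ the series
\begin{equation}\label{e:q}
q(x)=\frac1x+a+r_1x+r_2x^2+\cdots,\qquad Q(x)=xq(x).
\end{equation}
The coefficients of $(\prod Q(x_i))[M]$ are the residues modulo~$p$ of the Chern
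numbers of $M$ given by monomial symmetric functions. A part $1$ of the
corresponding partition gives a factor~$a$, and a part $i+1$ gives a
factor~$r_i$. We assign \emph{weight} $0$ to $a$ and weight $i$ to~$r_i$. A
partition of $n$ into $\ell$ parts thus gives a monomial of weight $n-\ell$.

\begin{definition}
Let $d>1$ be a power of~$p$. Let $\fa_d\subset\Lambda$ be the ideal generated by
the elements $\rho^t$, where $t$ is a power of $p$ with $1\le t<d$, and $\rho$
is a monomial in $r_1,r_2,\dots$ of weight at least $d/t-1$. We denote by
\[
\varphi_d\colon\Omega\to\Lambda_d=\Lambda/\fa_d
\]
the genus given by the series~\eqref{e:q}, and by $K_d$ its kernel.
\end{definition}

In $\Lambda_d$ we have $r_i=0$ for $i\ge d-1$, so $Q$ is a polynomial. Also
$r_i^d=0$ for all $i\ge1$.

\begin{lemma}\label{l:chern}
The value $\varphi_d(M^{2n})$ determines the residue modulo $p$ of every Chern
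number containing a factor $c_j$ with $j>n-d+d/p$ \textup(where $c_0=1$\textup).
If $n<d$, it determines the residues of all Chern numbers. For $d=p$, we have
$[M]\in K_p$ if and only if all Chern numbers containing a factor $c_j$ with
$j>n-p+1$ are divisible by~$p$.
\end{lemma}

\begin{proof}
A generator $\rho^t$ of $\fa_d$ has weight at least $d-t\ge d-d/p$. It has at
least $t$ factors, so it corresponds to a partition of a number that is at
least~$d$. The ideal $\fa_p$ is spanned by all monomials of weight at least
$p-1$. It remains to recall that the monomial symmetric functions with at least
$\ell$ parts span the ideal $(c_\ell,c_{\ell+1},\dots)$. Indeed, both are the
kernel of the restriction to $\ell-1$ variables.
\end{proof}

\section{Calculations for abelian $p$-groups}

The material of this section is a routine iteration of the localization theorem;
compare~\cite{KS} for the groups $(\Z/2)^k$. For a rational function of~$s$, let
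$\CT_s$ be the coefficient of $s^0$ in its expansion in decreasing powers
of~$s$.

Let a group $Z$ of order $p$ act on a unitary manifold~$M$, and let $\iota$ be a
faithful character of~$Z$. Let $\alpha$ be a polynomial, over an $\Fp$-algebra,
in the Chern classes of some complex $Z$-bundles on~$M$. Then
\begin{equation}\label{e:loc}
\alpha[M]=\sum_{X\subset M^Z}\CT_s
\biggl(\frac{\alpha_X}{\prod_i(x_i+\lambda_is)}\biggr)[X].
\end{equation}
Here $X$ runs over the fixed components, and $x_i$ are the Chern roots of the
normal bundle, with $Z$ acting on the corresponding summands by
$\iota^{\lambda_i}$. The class $\alpha_X$ is obtained from $\alpha|_X$ by
replacing each root $x$ of character $\iota^\lambda$ by $x+\lambda s$. Indeed,
take $s=c_1(\iota)\in H^2(BZ;\Fp)$. The left-hand side of~\eqref{e:loc} is the
degree zero part of the equivariant integral of~$\alpha$. This integral is given
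by the localization theorem, because $s$ is not a zero divisor in
$H^*(BZ;\Fp)$.

Now let $\Gamma$ be an abelian $p$-group. Choose a chain
$1=\Gamma_0\subset\dots\subset\Gamma_h=\Gamma$ with quotients of order~$p$.
Choose also characters $\iota_1,\dots,\iota_h$ of $\Gamma$ such that $\iota_j$
is trivial on $\Gamma_{j-1}$ and non-trivial on~$\Gamma_j$. Every character has
a unique form $\chi=\iota_1^{k_1}\cdots\iota_h^{k_h}$ with $0\le k_j<p$. We put
\begin{equation}\label{e:ell}
\ell_\chi=k_1s_1+\dots+k_hs_h,\qquad \CT=\CT_{s_h}\circ\dots\circ\CT_{s_1}.
\end{equation}

\begin{proposition}\label{p:ab}
For any $d$ and any unitary $\Gamma$-manifold $M$,
\[
\varphi_d(M)=\sum_{X\subset M^\Gamma}
\CT\Bigl(\prod_iQ(y_i)\prod_jq(x_j+\ell_{\chi_j})\Bigr)[X].
\]
Here $y_i$ are the Chern roots of~$X$, and $x_j$ are the Chern roots of its
normal bundle, with characters~$\chi_j$.
\end{proposition}

\begin{proof}
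We prove by induction on $e$ the same formula with $M^{\Gamma_e}$ in place of
$M^\Gamma$, using only the variables $s_1,\dots,s_e$. For $e=0$ this is the
definition of~$\varphi_d$.

The normal bundle of $M^{\Gamma_e}$ is a sum of $\Gamma$-bundles $N_k$,
$k=(k_1,\dots,k_e)$, where $\Gamma_e$ acts on $N_k$ by
$\iota_1^{k_1}\cdots\iota_e^{k_e}$. Tensoring $N_k$ with the inverse of this
character of $\Gamma$ makes it a $\Gamma/\Gamma_e$-bundle and does not change
its Chern classes. On the invariant part of $M^{\Gamma_e}$ where the $N_k$ have
given ranks, the integrand is a polynomial in the Chern classes of these bundles
and of the tangent bundle.

Apply~\eqref{e:loc} to $\Gamma_{e+1}/\Gamma_e$, with $\iota=\iota_{e+1}$ and
$s=s_{e+1}$. Each normal root $x$ is replaced by $x+k_{e+1}s$. Each tangent root
$x$ that becomes normal contributes
$Q(x+k_{e+1}s)/(x+k_{e+1}s)=q(x+k_{e+1}s)$. This is the formula for $e+1$.
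\end{proof}

\section{The index theorem and central commutators}

Throughout this section $G$ is a finite $p$-group, and $d>1$ is a power of $p$
dividing the degrees of all its non-linear irreducible characters. Let
$Z\subset[G,G]$ be a central subgroup of order~$p$, with a faithful
character~$\iota$.

Let $M^{2n}$ be a unitary $G$-manifold. The normal bundle of $M^Z$ is a sum of
$G$-bundles $N_1,\dots,N_{p-1}$, where $Z$ acts on $N_\lambda$
by~$\iota^\lambda$. Let $X^{2f}$ be the union of the components of $M^Z$ on
which these bundles have prescribed ranks $n_1,\dots,n_{p-1}$. It is
$G$-invariant, and its codimension is $\nu=\sum n_\lambda$. Denote the normal
roots by $x_1,\dots,x_\nu$, where $x_i$ belongs to $N_{\lambda_i}$. The group
$W=S_{n_1}\times\dots\times S_{n_{p-1}}$ permutes them. We write $x+\lambda s$
for the tuple $(x_i+\lambda_is)$.

\begin{lemma}\label{l:index}
Let $g(x)$ be a $W$-invariant integral polynomial in $x_1,\dots,x_\nu$ and the
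Chern classes of~$X$. Then
\begin{equation}\label{e:inv}
g(x+\lambda s)[X]\equiv g(x)[X]\mod (p,s^d).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $g$ is homogeneous of degree $f+w$ with $w>0$. Then the
left-hand side equals $cs^w$ for some $c\in\Z$. We show that $d$ divides $w$ if
$c$ is prime to~$p$.

Let $S^1$ act trivially on~$X$, and let $L$ be its standard character. Write $g$
as a polynomial in the Chern classes of $TX$ and the $N_\lambda$. Replace
$c_i(TX)$ by $\gamma^i(TX-\rk)$, and $c_i(N_\lambda)$ by
$\gamma^i(N_\lambda\otimes L^\lambda-\rk)$, where $\gamma^i$ are the
$\gamma$-operations and $TX$ is the stable complex tangent bundle. We obtain a
class $\xi\in K_{G\times S^1}(X)$.

The index of the $\mathrm{Spin}^c$ Dirac operator of $X$ twisted by $\xi$ has
the form $\sum_jV_jL^j$, where $V_j$ is a virtual representation of $G$ on which
$Z$ acts by~$\iota^j$. Since $Z\subset[G,G]$, no linear character occurs in
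$V_j$ when $p\nmid j$. Therefore the Laurent polynomial
$H(L)=\sum_j(\dim V_j)L^j$ satisfies
\begin{equation}\label{e:H}
H(\zeta L)\equiv H(L)\mod d\,(\zeta-1),\qquad \zeta=\exp(2\pi i/p).
\end{equation}
By the index theorem~\cite{AS},
\[
H(e^s)=\bigl(\ch(\xi)\td(X)\bigr)[X]=cs^w+O(s^{w+1}),
\]
because $\ch(\xi)$ equals $g(x+\lambda s)$ plus terms of higher degree. Hence
$H(L)=(L-1)^wH_1(L)$, with $H_1\in\Z[L^{\pm1}]$ and $H_1(1)=c$.

Put $L=1+z$ and work in $\Z_{(p)}[\zeta][[z]]$. The ring $\Z_{(p)}[\zeta]$ is
local with maximal ideal $(\zeta-1)$. So if $c$ is prime to~$p$, the series
$H_1(\zeta L)$ is invertible. Then~\eqref{e:H} gives
\[
(\zeta-1+\zeta z)^w\equiv0\mod\bigl(d\,(\zeta-1),\,z^w\bigr).
\]
The coefficient of $z^{w-1}$ on the left is $w(\zeta-1)\zeta^{w-1}$. Hence $d$
divides~$w$.
\end{proof}

\begin{proposition}\label{p:Z}
We have $\varphi_d(M)=\sum_Xa^{\nu}\varphi_d(X)$, where the sum is over the
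parts $X$ of $M^Z$ just described and $\nu$ is the codimension of~$X$.
\end{proposition}

\begin{proof}
By~\eqref{e:loc}, it suffices to show that
\begin{equation}\label{e:contr}
\CT_s\Bigl(\prod Q(y_i)\prod_{i=1}^\nu q(x_i+\lambda_is)\Bigr)[X]
=a^\nu\varphi_d(X).
\end{equation}
Put $r_{-1}=1$ and $r_0=a$. For a function
$b\colon\{1,\dots,\nu\}\to\{-1,0,1,\dots\}$ set
\[
r_b=\prod_ir_{b(i)},\qquad
\alpha_b(x)=\CT_s\prod_i(x_i+\lambda_is)^{b(i)}.
\]
Then $\alpha_b$ is a homogeneous polynomial of degree $\sum b(i)$, and is zero
if this sum is negative. In particular, its degree does not exceed the weight
of~$r_b$.

Call the non-empty fibres of the map $i\mapsto(\lambda_i,b(i))$ the
\emph{blocks} of~$b$. The stabilizer $W_b\subset W$ of $b$ is the product of
their symmetric groups. For a $W_b$-invariant polynomial $g$ put
\[
\langle g\rangle_b=\Bigl(\sum_{\sigma\in W/W_b}\sigma g\Bigr)[X].
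\]
The left-hand side of~\eqref{e:contr} is the sum of the terms
$r_b\langle\alpha_b\prod Q(y_i)\rangle_b$ over representatives $b$ of the
$W$-orbits. The term with $b=0$ is the right-hand side. We show that every other
term vanishes. We may assume that $r_b\ne0$ in~$\Lambda_d$. Let $t$ be the
greatest common divisor of $d$ and the sizes of all blocks.

Suppose that $t=d$. Since $r_i^d=0$ for $i\ge1$, the function $b$ takes only the
values $-1$ and~$0$. Hence $\alpha_b=0$ unless $b=0$.

Suppose that $t<d$. Then $r_b$ is a power of $a$ times $\rho^t$, where $\rho$ is
a monomial in $r_1,r_2,\dots$. As $r_b\notin\fa_d$, we have $\deg\alpha_b<d-t$.
We must prove that $\langle\alpha_b\beta\rangle_b=0$ in $\Fp$ for every monomial
$\beta$ of degree $f-\deg\alpha_b$ in the Chern classes of~$X$.

Symmetrization commutes with the shift $x\mapsto x+\lambda s$, so
\eqref{e:inv} also holds for $\langle\,\cdot\,\rangle_b$ and $W_b$-invariant
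polynomials. Write $\alpha_b(x-\lambda s)=\sum_j\alpha^{(j)}(x)s^j$, and let $g$
be any $W_b$-invariant polynomial. Apply~\eqref{e:inv} to $g\alpha^{(j)}\beta$,
multiply by $s^j$ and sum over~$j$. This gives
\begin{equation}\label{e:parts}
\bigl\langle g(x+\lambda s)\,\alpha_b(x)\,\beta\bigr\rangle_b\equiv
\bigl\langle g(x)\,\alpha_b(x-\lambda s)\,\beta\bigr\rangle_b
\mod(p,s^d).
\end{equation}

Choose a block of size $tt'$ with $p\nmid t'$. Let $g$ be the $(d/t-1)$th power
of the $t$th elementary symmetric function of the variables in this block. Then
$\deg g=d-t>\deg\alpha_b$, so $\deg(g\beta)>f$ and the right-hand side
of~\eqref{e:parts} is zero. Since $\alpha_b\beta$ has degree~$f$, the left-hand
side equals $g(\lambda s)\langle\alpha_b\beta\rangle_b$. Finally,
$\binom{tt'}{t}\equiv t'\pmod p$, so $g(\lambda s)$ is a non-zero multiple of
$s^{d-t}$ modulo~$p$. Hence $\langle\alpha_b\beta\rangle_b=0$.
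\end{proof}

\section{General results on the calculation of genera via the fixed point data}

Let $G'=[G,G]$, and let $M^{G'}_\nu$ be the union of the components of $M^{G'}$
of codimension~$\nu$. We use the notation~\eqref{e:ell} for $\Gamma=G/G'$.

\begin{theorem}\label{t:main}
Let $G$ be a finite $p$-group, and let $d>1$ be a power of $p$ dividing the
degrees of all its non-linear irreducible characters \textup(one may always take
$d=p$\textup). Then for every unitary $G$-manifold $M$,
\begin{equation}\label{e:comm}
\varphi_d(M)=\sum_\nu a^\nu\varphi_d\bigl(M^{G'}_\nu\bigr),
\end{equation}
where $\varphi_d(M^{G'}_\nu)=0$ unless $d$ divides~$\nu$, and
\begin{equation}\label{e:main}
\varphi_d(M)=\sum_{X\subset M^G}a^{\nu(X)}
\CT\Bigl(\prod_iQ(y_i)\prod_jq(x_j+\ell_{\chi_j})\Bigr)[X].
\end{equation}
Here $X$ runs over the fixed components and $y_i$ are the Chern roots of~$X$.
The $x_j$ are the Chern roots of the part of the normal bundle on which $G$ acts
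by linear characters~$\chi_j$, and $\nu(X)$ is the rank of the remaining part.
\end{theorem}

\begin{proof}
We prove~\eqref{e:comm} by induction on $|G'|$, the case $G'=1$ being trivial.
If $G'\ne1$, then $G'$ contains a central subgroup $Z$ of order~$p$. Apply
Proposition~\ref{p:Z}. Then apply the inductive hypothesis to the action of
$G/Z$ on each part of~$M^Z$. This group satisfies the assumption on~$d$, and its
commutator subgroup is $G'/Z$. Since codimensions add, we obtain~\eqref{e:comm}.

A component $X$ of $M^G$ lies in $M^{G'}_{\nu(X)}$. Its normal bundle in this
manifold is the part on which $G$ acts by linear characters. So
Proposition~\ref{p:ab}, applied to the $G/G'$-manifolds $M^{G'}_\nu$,
gives~\eqref{e:main}. Each $\nu(X)$ is a sum of degrees of non-linear
irreducible characters. Hence $M^{G'}_\nu$ has no fixed points when
$d\nmid\nu$, and Proposition~\ref{p:ab} shows that its genus is zero.
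\end{proof}

Together with Lemma~\ref{l:chern} this gives the following result. Its
part~(b), for $d=d(G)$, answers the question in the introduction of~\cite{H3}.

\begin{corollary}\label{c:fp}
Under the assumptions of Theorem~\ref{t:main}, $J(G)\subset K_d$. In particular,
$G$ has a fixed point on $M^{2n}$ in each of the following cases:

\textup{(a)} some Chern number containing a factor $c_j$ with $j>n-d+d/p$ is
prime to~$p$;

\textup{(b)} $n<d$ and some Chern number is prime to~$p$.
\end{corollary}

\begin{example}\label{x:sharp}
Let $p$ be odd, let $G$ be non-abelian, and let $d=d(G)$. Then both bounds are
sharp. For~(b) this was shown in~\cite{H3}; the following example serves for
both. An irreducible representation of degree $d$ is induced from a linear
character. By induction in stages, a subgroup $H$ of index $d/p$ has an
irreducible representation $V$ of degree~$p$. The blow-up $N$ of $P(V\oplus\C)$
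at the origin of $V$ maps to $P(V)$, so it has no $H$-fixed points. Its Chern
number $(\sum x_i^p)[N]$ equals~$2$. The complex $G$-manifold
$\operatorname{Map}_H(G,N)\cong N^{d/p}$ has complex dimension $d$ and no fixed
points. Its genus in $\Lambda$ contains the monomial $r_{p-1}^{d/p}$, of weight
$d-d/p$, with a non-zero coefficient.
\end{example}

\begin{example}\label{x:euler}
Put $a=1$ and $r_i=0$. The genus becomes the Euler number $c_n[M]$ modulo~$p$.
All terms of $\prod q(x_j+\ell_{\chi_j})$ other than $1$ have negative degree.
So~\eqref{e:main} reduces to the classical congruence between the Euler numbers
of $M$ and~$M^G$.
\end{example}

\begin{example}
Consider the $\chi_y$-genus, and put $\tau=1+y$. Its series
$Q(x)=\tau x/(1-e^{-\tau x})-yx$ has
\[
a=1-\frac\tau2,\qquad r_i=\frac{B_{i+1}}{(i+1)!}\,\tau^{i+1},
\]
where $B_i$ are the Bernoulli numbers. Let $p$ be odd. Modulo $\tau^{p-1}$ these
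coefficients are $p$-integral, and all monomials of weight at least $p-1$
vanish. So $\chi_y$ modulo $(p,\tau^{p-1})$ is a specialization of~$\varphi_p$,
and it is calculated by~\eqref{e:main}. Since $a^p=1$ in this ring,
\eqref{e:comm} gives
\[
\chi_y(M)\equiv\chi_y\bigl(M^{G'}\bigr)\mod\bigl(p,(1+y)^{p-1}\bigr)
\]
for every finite $p$-group~$G$. For $p=2$ the same holds by
Example~\ref{x:euler}. If $G$ is not cyclic, the fixed point data do not
determine $\chi_y$ modulo any smaller ideal. Indeed, $G$ acts without fixed
points on a set of $p$ points and, through $(\Z/p)^2$, on $\CP^{p-1}$, and
$\chi_y(\CP^{p-1})\equiv(1+y)^{p-1}\pmod p$.
\end{example}

\section{Actions without fixed points and the relations they impose}

From now on, $G$ is a $p$-group with an irreducible unitary representation $V$
of degree $d>1$. We do not assume that $d$ is minimal.

\begin{lemma}\label{l:constr}
Let $m$ be a power of $p$ divisible by~$|G|$, and let $Y$ be a unitary
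$\mu_m$-manifold of even dimension. Then $\Phi(Y)$ is represented by a series
$\Psi(u)\in\Omega[[u]]$ such that $\Res u^{-d}\Psi(u)\,\omega\in J(G)$.
\end{lemma}

\begin{proof}
Let $\C(m)$ be the representation of $S^1$ of weight~$m$. By fact~4 of~\S\,1,
the manifold $S^1\times_{\mu_m}Y$ bounds a compact unitary
$S^1$-manifold~$K_0$. Attach to $K_0$ the end
$\{z\in\C:|z|\ge1/2\}\times_{\mu_m}Y$, with the product unitary structure, and
call the resulting open manifold~$K$. Let $\pi\colon K\to\C(m)$ be zero on $K_0$
and equal to $\theta(|z|)z^m$ on the end. Here $0\le\theta\le1$ is a smooth
function that vanishes near $1/2$ and equals $1$ on $[1,\infty)$.

The map $\pi$ is proper and equivariant. Where $|\pi|\ge1$, its differential is
complex linear and surjective. The Borel construction of $\pi$ defines a class
\[
\Psi\in U^*\bigl(ES^1\times_{S^1}\C(m)\bigr)=\Omega[[u]].
\]
The restriction of $\Psi$ to the circle bundle of radius~$2$, which is a model
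of $B\mu_m$, equals $\Phi(Y)$.

Representations of $p$-groups are monomial. So $V$ has orthonormal coordinates
$z_1,\dots,z_d$ in which $G$ acts by monomial matrices whose non-zero entries
lie in~$\mu_m$. Then $\sigma=C(z_1^m+\dots+z_d^m)$ is an invariant holomorphic
section of $\OO(m)$ over $P(V)$, transverse to the zero section. Take the
constant $C$ so large that the covariant derivative $\nabla\sigma$ is non-zero
wherever $|\sigma|\le1$. Let $S(V)$ be the unit sphere, and put
\[
E=\bigl(S(V)\times K\bigr)/S^1,\qquad
M=\{[z,k]\in E:\ \pi(k)=\sigma(z)\}.
\]
The group $G$ acts on $E$ through $S(V)$. The subset $M$ is compact and
invariant. It has no fixed points, since it maps equivariantly to $P(V)$.

Now $M$ is the zero set of the section $\pi-\sigma$ of the pullback of $\OO(m)$.
The standard connection splits the stable tangent bundle of $E$ into horizontal
and vertical complex summands, and the derivative of this section is
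$(-\nabla\sigma,d\pi)$. At every point of~$M$, at least one of these two
components is complex linear and surjective. Hence $M$ is a smooth manifold.
Moreover, the linear homotopy from the derivative to its complex linear part
consists of equivariant surjections. This identifies the kernel $TM\oplus\R^l$
with a complex $G$-bundle. So $M$ is a unitary $G$-manifold, and
$TM\oplus\OO(m)$ is stably isomorphic to $TE|_M$.

The map $M\to P(V)$ is the transverse pullback of $\pi\colon E\to\OO(m)$
along~$\sigma$. As $\sigma$ is homotopic to the zero section, this map
represents the restriction of $\Psi(u)$ to $P(V)=\CP^{d-1}$. The Gysin image of
$u^i$ is $[\CP^{d-1-i}]$. Therefore $[M]=\Res u^{-d}\Psi(u)\,\omega$.
\end{proof}

Let $R$ be a quotient ring of $\Omega/J(G)$. We have $pR=0$, since $G$ has a
subgroup of index~$p$. We keep the notation $F$, $\omega$, $[u]_k$ for the
images over~$R$. In characteristic $p$ we have $[u]_{p^e}=O(u^{p^e})$, so
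$[u]_k$ is defined for all $p$-adic integers~$k$.

\begin{definition}
Let $A\subset R((u))$ be the $R$-algebra generated by the coefficients of the
powers of $v$ in the series
\[
\frac1{F([u]_k,v)}\in R((u))[[v]],\qquad k\in\Z_p^\times .
\]
Put $B=A\cap R[[u]]$.
\end{definition}

Note that $1/[u]_k\in A$, and that the substitutions $u\mapsto[u]_k$ preserve
$A$ and~$B$. The Conner--Floyd equations describe the polar parts of sums of
local contributions. The next statement restricts their regular parts.

\begin{proposition}\label{p:key}
For every $g\in B$ we have $\Res u^{-d}g\,\omega=0$. If $g\in B$ and
$g=O(u^{d-1})$, then $g=0$.
\end{proposition}

\begin{proof}
Only finitely many weights $k$ occur in~$g$. Replacing them by sufficiently
close integers changes $g$ by $O(u^d)$. So for the first assertion we may assume
that they are integers prime to~$p$.

The local contribution of $\CP^j$, with normal bundle $\OO(1)$ of weight~$k$, is
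the sum over $i\le j$ of $[\CP^{j-i}]$ times the coefficient of $v^i$ in
$1/F([u]_k,v)$. These relations are triangular, and local contributions are
multiplicative. Hence $g$ is the image of the total local contribution
$\tilde g\in\Omega_{(p)}((u))$ of a finite collection of unitary manifolds with
bundles whose weights are prime to~$p$. Let $n$ bound the complex dimensions of
their total spaces. Then $\tilde g$ has a pole of order at most~$n$.

Take a power $m>n+d$ of $p$ divisible by~$|G|$. The group $\mu_m$ acts freely on
the sphere bundles of our collection. By fact~3 of~\S\,1, there is a unitary
$\mu_m$-manifold $Y$, with action free outside the fixed point set, whose fixed
point data consist of this collection and of some manifolds $D_1,\dots,D_n$,
where $D_j$ has trivial normal bundle $\C^j$ of weight~$1$. Let $\Psi$ be given
by Lemma~\ref{l:constr}, applied in each dimension. By fact~2, the power series
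\[
\Delta=u^n\Bigl(\Psi-\tilde g-\sum_{j=1}^n[D_j]u^{-j}\Bigr)
\]
is annihilated by a power of $u$ modulo $[u]_m$. In $\Omega_{(p)}[[u]]$ the
element $u$ is prime and does not divide $[u]_m/u$. Hence $[u]_m/u$
divides~$\Delta$. Passing to~$R$, where $[u]_m=O(u^m)$, we get
\[
\Psi-g-\sum_j[D_j]u^{-j}=O(u^{m-1-n})=O(u^d).
\]
Since $\Psi$ and $g$ are power series, all $[D_j]$ vanish in $R$, and
$g\equiv\Psi\pmod{u^d}$. The first assertion now follows from
Lemma~\ref{l:constr}.

For the second assertion, suppose that $g=cu^w+\cdots$ with $c\ne0$ and
$w\ge d-1$. Then $u^{d-1-w}g\in B$, and the first assertion gives $c=0$, a
contradiction.
\end{proof}

\section{The ideal of actions without fixed points}

We now solve the relations of Proposition~\ref{p:key}. For a series
$s=u+\cdots$ over~$R$, let $F^s$ be the law $F$ written in the coordinate~$s$.

\begin{lemma}\label{l:W}
Suppose that the coefficients of the powers of $x$ in $1/F^s(s,x)$ belong
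to~$A$, and that the formal inverse of $s$ is $\bar s=-s/(1+\alpha s)$ with
$\alpha\in R$. Then
\[
F^s(s,x)=\frac{s+x+\alpha sx}{1+sx\,T(s,x)},
\]
where $T$ is a symmetric power series, and the coefficient of each power of $x$
in $T$ belongs to~$B$.
\end{lemma}

\begin{proof}
Both $F^s(s,x)$ and $s+x+\alpha sx$ are equal to $x-\bar s$ times a unit. Their
ratio is symmetric and equals $1$ for $x=0$. So it has the form $1+sxT$, where
\[
T=\Bigl(\frac1s+\frac1x+\alpha\Bigr)\frac1{F^s(s,x)}-\frac1{sx}.
\]
The element $1/s$ lies in~$A$, being the coefficient of $x^0$ in $1/F^s(s,x)$.
Hence the coefficients of $T$ lie in $A\cap R[[u]]=B$.
\end{proof}

The first half of the next proof is an analogue in characteristic $p$ of Musin's
description of rigid genera~\cite{Mu}.

\begin{lemma}\label{l:rigid}
Suppose that $d=2$, or that $R$ is an integral domain. Then the projection
$\Omega\to R$ has the form $[M^{2n}]\mapsto a^nc_n[M]$, where $a$ is an element
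of a ring containing~$R$. If $R$ is a domain, this ring may be taken to be the
algebraic closure of its field of fractions.
\end{lemma}

\begin{proof}
For $g\in B$, Proposition~\ref{p:key} gives $(g-g(0))^{d-1}=0$. So $B=R$ in both
cases. In particular, the power series $1/u+1/[u]_{-1}$ is a constant~$-\alpha$.
Thus Lemma~\ref{l:W} applies with $s=u$. The series $T$ does not depend on its
first variable, and by symmetry it is a constant~$-\beta$. Therefore
\[
F(u,v)=\frac{u+v+\alpha uv}{1-\beta uv},\qquad
\omega=\frac{du}{1+\alpha u+\beta u^2}.
\]
Extend $R$ so that $1+\alpha u+\beta u^2=(1-a_1u)(1-a_2u)$. Since $d$ is a power
of~$p$, Proposition~\ref{p:key} with $g=1$ gives
\[
0=\Res u^{-d}\omega=\sum_{i=0}^{d-1}a_1^ia_2^{d-1-i}=(a_1-a_2)^{d-1}.
\]
So $a_1=a_2=a$, and $F(u,v)=(u+v-2auv)/(1-a^2uv)$. This is the formal group law
of the genus with $Q(x)=1+ax$.
\end{proof}

\begin{theorem}\label{t:exact}
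Let $G$ be a finite $p$-group having an irreducible representation of
degree~$p$. Then $J(G)=K_p$. For odd~$p$, the genus $\varphi_p$ followed by
setting $r_{p-2}=0$ induces an isomorphism
\[
\Omega/J(G)\cong\Fp[a,r_1,\dots,r_{p-3}]\big/
(\text{monomials of weight}\ge p-1).
\]
\end{theorem}

\begin{proof}
We have $J(G)\subset K_p$ by Corollary~\ref{c:fp}. For the converse, take
$R=\Omega/J(G)$ and $d=p$. If $p=2$, then $K_2$ consists of the classes with
even Euler number, and these vanish in $R$ by Lemma~\ref{l:rigid}. Let $p$ be
odd.

\emph{Step 1: choice of a coordinate.} Let $\eta$ run over the $(p-1)$th roots
of unity in~$\Z_p$, and define $s=u+\cdots$ by
\begin{equation}\label{e:s}
\frac1s=-\sum_\eta\frac{\eta}{[u]_\eta}.
\end{equation}
The substitution $u\mapsto[u]_\eta$ sends $s$ to $\eta s$. Hence
$F^s(\eta s,\eta x)=\eta F^s(s,x)$, and the formal inverse of $s$ is~$-s$. For
$x=s(v)$ we have
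\[
\frac1{F^s(s,x)}=-\sum_\eta\frac{\eta}{F([u]_\eta,[v]_\eta)},
\]
so the coefficients of this series lie in~$A$. By Lemma~\ref{l:W},
\begin{equation}\label{e:T}
F^s(s,x)=\frac{s+x}{1+sx\,T(s,x)},\qquad
\omega=\frac{ds}{1-s^2T(s,0)},
\end{equation}
and $T$ has terms only in degrees congruent to $-2$ modulo $p-1$.

The difference $u^{-1}-s^{-1}$ is a power series, and so is its $p$th power
$u^{-p}-s^{-p}$. Residues do not depend on the coordinate. Thus
Proposition~\ref{p:key} gives
\begin{equation}\label{e:res}
\Res s^{-p}g\,\omega=0\qquad\text{for all } g\in B.
\end{equation}

\emph{Step 2: the law $F^s$ is additive.} Taking $g=1$ in~\eqref{e:res} shows
that the coefficient of $s^{p-3}$ in $T(s,0)$ is zero. Hence
$T(s,0)=O(s^{2p-4})$. Since $2p-4\ge p-1$ and $T(s,0)\in B$,
Proposition~\ref{p:key} gives $T(s,0)=0$. So $\omega=ds$.

The invariance of $\omega$ now means that $dF^s=ds+dx$. Therefore $F^s-s-x$ is a
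series in $s^p$ and $x^p$, and it is divisible by $s^px^p$. Suppose that
$T\ne0$. By~\eqref{e:T}, its lowest homogeneous part has degree at least $2p-3$.
This part is symmetric, so it contains a term $cs^ix^j$ with $c\ne0$ and
$i\ge j$. Then $i\ge p-1$. The coefficient of $x^j$ in $T$ is an element
$cs^i+\cdots$ of~$B$, which contradicts Proposition~\ref{p:key}. Thus
$F^s(s,x)=s+x$.

\emph{Step 3: the characteristic series.} Write
\[
\frac1u=\frac1s+a+r_1s+r_2s^2+\cdots,\qquad a,r_i\in R.
\]
By Step~2 and fact~1 of~\S\,1, the projection $\Omega\to R$ is the genus given
by~\eqref{e:q} with these coefficients.

Every $g=\sum g_is^i\in B$ is a polynomial in $s$ of degree at most $p-2$.
Indeed, let $w\ge p-1$. Since $1/s\in A$, the regular part of $s^{p-1-w}g$ lies
in~$B$, and~\eqref{e:res} applied to it gives $g_w=0$.

Applying this to $1/u-1/s\in B$, we see that $r_i=0$ for $i\ge p-1$. The ring
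$B$ is invariant under the substitutions $s\mapsto\eta s$, and $p-1$ is
invertible in~$R$. So each term $r_is^i$ belongs to~$B$. Hence so does any
product $r_{i_1}\cdots r_{i_k}s^{i_1+\dots+i_k}$, which must therefore vanish
when $i_1+\dots+i_k\ge p-1$. This means that $\Omega\to R$ factors
through~$\varphi_p$, and so $K_p\subset J(G)$.

Finally, substituting the expansion of $1/u$ into~\eqref{e:s} gives $r_{p-2}=0$.
So $\Omega\to R$ even factors through $\Lambda_p/(r_{p-2})$, and the induced map
$\Omega/K_p\to\Lambda_p/(r_{p-2})$ is injective. It is surjective because, for
$1\le n\le p-2$, the genus of $\CP^n$ is $(n+1)r_{n-1}$ plus a polynomial in
$r_0=a,r_1,\dots,r_{n-2}$.
\end{proof}

\begin{remark}
The theorem applies to every non-abelian $p$-group with an abelian subgroup of
index~$p$. It also applies to every non-abelian $p$-group generated by at most
three elements. Indeed, such a group has a quotient whose commutator subgroup has
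order~$p$. The commutator form of this quotient has rank $2k\le3$, and its
non-linear irreducible characters have degree $p^k=p$.
\end{remark}

\begin{corollary}\label{c:all}
\textup{(a)} A genus with values in any commutative ring is determined by the
fixed point data for all finite $p$-groups if and only if it vanishes on~$K_p$.
It is then calculated by formula~\eqref{e:main} with $d=p$.

\textup{(b)} A class of dimension $2n$ contains a manifold with a
fixed-point-free action of some finite $p$-group if and only if all its Chern
numbers containing a factor $c_j$ with $j>n-p+1$ are divisible by~$p$. The group
may then be taken to be either non-abelian group of order~$p^3$. For $p=2$ and
$p=3$, the condition is equivalent to $c_n[M]\equiv0\pmod p$.

\textup{(c)} For odd~$p$, a finite $p$-group $G$ satisfies $J(G)=K_p$ if and
only if it has an irreducible representation of degree~$p$.
\end{corollary}

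\begin{proof}
Parts (a) and (b) follow from Lemmas~\ref{l:J} and~\ref{l:chern},
Corollary~\ref{c:fp} and Theorem~\ref{t:exact}. For $p=3$ we use that
$\Omega/K_3\cong\mathbb F_3[a]$.

In (c), suppose that $G$ has no irreducible representation of degree~$p$. Then
Corollary~\ref{c:fp} applies with $d=p^2$. So all classes of $J(G)$ in dimension
$2p$ have Chern numbers divisible by~$p$. But the manifold $N$ of
Example~\ref{x:sharp} lies in $K_p$ and has a Chern number equal to~$2$.
\end{proof}

\section{Genera with values in an integral domain}

\begin{theorem}\label{t:domain}
Let $G$ be a non-trivial finite group, and let $\varphi$ be a genus with values
in an integral domain~$R$. Then $\varphi$ is determined by the fixed point data
on unitary $G$-manifolds if and only if $G$ is a $p$-group for some prime~$p$,
the ring $R$ has characteristic~$p$, and one of the following holds:

\textup{(a)} $G$ is abelian with $r$ cyclic factors, and
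$\varphi(v_1)=\dots=\varphi(v_{r-1})=0$;

\textup{(b)} $G$ is non-abelian, and $\varphi(M^{2n})=a^nc_n[M]$ for some $a$ in
the algebraic closure of the field of fractions of~$R$.

For a non-abelian $p$-group, the radical of $J(G)$ is the ideal of classes whose
Euler number in each dimension is divisible by~$p$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{l:J}. The ideal $J(G)$ contains the index of every proper
subgroup. If $|G|$ is not a prime power, then the Sylow subgroups are proper and
their indices have greatest common divisor~$1$. Hence $J(G)=\Omega$. If $G$ is a
$p$-group, then $p\in J(G)$. The abelian case is tom Dieck's theorem (fact~5
of~\S\,1).

Let $G$ be a non-abelian $p$-group. If $\varphi(J(G))=0$, we apply
Lemma~\ref{l:rigid} to the domain $\varphi(\Omega)$ and obtain~(b). Conversely,
a genus as in~(b) is a specialization of~$\varphi_p$, and so it vanishes on
$J(G)$.

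In particular, every prime ideal containing $J(G)$ contains the kernel of the
genus $\Omega\to\Fp[a]$, $[M^{2n}]\mapsto a^nc_n[M]$. This kernel is prime and
contains $J(G)$. So it is the radical of~$J(G)$.
\end{proof}

\begin{example}
Let $G$ be non-abelian. A genus as in~(b) takes the value $(n+1)a^n$ on $\CP^n$.
The Todd genus equals $1$ on every $\CP^n$, so its reduction modulo a prime is
never determined by the fixed point data of~$G$. In odd characteristic,
$\varphi(\CP^1)=0$ forces $a=0$. The same conclusion therefore holds, modulo odd
primes, for the signature and the $\hat A$-genus. It also holds for every
specialization of the elliptic genus to a field of odd characteristic, other
than $\delta=\varepsilon=0$.
\end{example}

\end{document}
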